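# The Exact Price of Service Elasticity in Large-Scale Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A data center saves energy by switching off idle servers, and pays with delay when a server is needed before it has restarted. Token-based schemes are known to make both the waiting time and the energy wastage per server vanish as the number of servers $N$ grows. These fluid-level results do not say how small the two can be made together, or whether a centralized queue would help.

We answer both questions at the diffusion level, for arbitrary service and setup time distributions with finite means. The minimum over all policies of total energy wastage plus waiting cost is $(v+o(1))\sqrt{\lambda N}$, where $\lambda$ is the load and $v>0$ is the value of a convex Gaussian control problem. A scheme with asymptotically one message per task attains it. Immediate dispatching achieves the same constant as a centralized queue if the mean residual service time has infimum zero. Otherwise, under a mild regularity condition, its constant is strictly larger. We also determine $v$ explicitly to leading order when waiting is expensive.

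## 1 Introduction

**Background and motivation.** A cloud platform must decide where to send each task and how many servers to keep on. The second decision has to be made in advance, since a server needs a setup period before it can work. Spare capacity wastes energy, and a shortage makes tasks wait. Large systems usually have no common queue either, so a task is committed to one server when it arrives.

Mukherjee, Dhara, Borst and van Leeuwaarden [1] introduced the token-based scheme TABS for this setting. For exponential service and setup times, they proved that the mean waiting time and the energy wastage per server both tend to zero. At the fluid level a centralized queue therefore has no advantage. They conjectured that a non-trivial trade-off between delay and energy appears at the diffusion level. All fluid-optimal schemes share the limit zero, so this finer level is where schemes and architectures can be ranked.

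**Key contributions.** We determine the optimal trade-off over all policies.

1. With or without a centralized queue, the optimal cost divided by $\sqrt{\lambda N}$ converges to the value of a convex control problem (Theorem 3.1). This value is positive, which confirms the conjectured trade-off for every policy. Only finite means are assumed.
2. The benefit of a centralized queue is governed by $m_*=\inf_a\mathbb E[S-a\mid S>a]$, where $S$ is a service time (Theorem 3.2). The benefit is positive for phase-type, lognormal and Pareto service times. It is zero for bounded service times and for Weibull service times with shape above one, although the dispatcher never learns the size of a task in advance.
3. When waiting is expensive, the cost is determined by the error in forecasting the load one minimal setup time ahead (Theorem 3.3).

The state space is infinite-dimensional, and we use no dynamic programming. Delaying tasks affects the number of busy servers linearly, up to a negligible error, which makes the limit problem convex. A repair lemma then turns approximately feasible controls into feasible ones at a proportional cost. This allows us to transfer controls in both directions between the finite system and the limit.

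**Discussion of related schemes and further literature.** TABS extends the Join-the-Idle-Queue policy [2]. Mukherjee and Stolyar [3] proved its fluid-level optimality with infinite buffers, and Anselmi [4] found a class of asynchronous scaling rules that are optimal at the fluid level. Specific centralized policies with exponential service times have been analyzed for exponential setups [5] and deterministic setups [6].

For a fixed number of servers, the $\sqrt N$ scale is that of square-root staffing [7, 8]. Load balancing with exponential service times is well understood on this scale; see [9] and its references. Gupta and Walton [10] quantified the price of immediate dispatching for exponential service times in a heavier regime. Dispatching by elapsed service times was studied by Hellemans and Van Houdt [11].

Approximating control problems go back to Harrison [12], and long-run average optimality for Markovian many-server scheduling is proved in [13]. Our lower bound follows the weak-convergence method of [14]. Equation (6) below is a version of Reed's representation of the G/GI/N queue [15]. Forecasting an infinite-server load from elapsed service times was proposed for staffing by Whitt [16].

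**Organization of the paper.** Section 2 describes the model and the scheme, and Section 3 states the results. Section 4 contains the proofs, with two estimates deferred to the appendices. Section 5 lists open questions.

## 2 Details of model and algorithm

**Model description.** There are $N$ servers. Tasks arrive as a Poisson process of rate $R=\lambda N$, with $0<\lambda<1$ fixed. Service times are i.i.d. with law $G$ on $(0,\infty)$ and mean $1$. Setup times are i.i.d. with law $H$ on $(0,\infty)$ and mean $L<\infty$. All of these are independent.

A server is off, in setup, idle-on or busy, and then consumes power $0$, $P_{\rm full}$, $P_{\rm idle}$ or $P_{\rm full}$, where $0<P_{\rm idle}\le P_{\rm full}$. An idle-on server can be switched off instantly. Services and setups are never interrupted. Initially all servers are off.

A policy may use the entire history of the system and independent randomization, but not the remaining service or setup times.

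- A *centralized* policy may hold a task for any length of time, and then start it at an idle-on server or discard it.
- A *distributed* policy must, on arrival, send the task to an idle-on or busy server or discard it. Each server works through its own queue in order of arrival, without idling.

Every distributed policy can be imitated by a centralized one. Tasks can be lost in the finite-buffer model of [1], and we allow a very small loss too. A policy is *admissible* if its long-run expected loss rate is at most one task per unit time, out of $R$.

Let $I_N,\Delta_N,Z_N$ be the numbers of idle-on servers, servers in setup and busy servers. Let $C_N=I_N+Z_N$, and let $Q_N$ be the number of waiting tasks. For a weight $b>0$, the cost of a policy is
$$
J_N=\limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^T\big(P_{\rm idle}I_N(t)+P_{\rm full}\Delta_N(t)+bQ_N(t)\big)\,dt .
$$
The first two terms are the energy wastage. By Little's law, the third corresponds to $bR$ times the mean waiting time. Let $J_N^{\rm c}$ and $J_N^{\rm d}$ be the infima over admissible centralized and distributed policies.

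**Notation.** We identify a law $F$ with its distribution function, and a function with the measure having that density. Convolution is written $*$. We set $\bar F(t)=1-F(t)$ for $t\ge0$ and $\bar F(t)=0$ for $t<0$.

The *age* of a task is its elapsed service time. If $\bar G(a)>0$, the residual service time at age $a$ has law $G_a$, with $\bar G_a(t)=\bar G(a+t)/\bar G(a)$ for $t\ge0$, and mean $m(a)$. Put
$$
m_*=\inf_a m(a),\qquad \ell=\inf\operatorname{supp}H .
$$
For a delay $D\sim F$ and an independent $S\sim G$, define
$$
\kappa_F=\bar F-\bar F*G,\qquad\text{so that}\qquad \kappa_F(t)=\mathbb P(S>t)-\mathbb P(D\le t<D+S),\quad t\ge0 .
$$
This is the expected reduction in the number of busy servers $t$ time units after one task is delayed by $D$.

A delay law is *available* in the centralized system if it is exponential. It is available in the distributed system if it equals $G_a$ for an age $a$ at which $G$ is differentiable.

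**Algorithm specification.** In a *tracking scheme*, the dispatcher copies each arriving task into a virtual infinite-server system. If the task starts service on arrival, its copy leaves when the task does. Otherwise the dispatcher draws an independent service time for the copy. It also simulates arrivals before time $0$. The virtual system is thus a stationary M/G/$\infty$ queue, whatever decisions are taken.

The scheme has a margin $\varepsilon>0$ and available delay laws $F_0,\dots,F_n$. From the history of the virtual system it computes signals $c(t)\in\mathbb R$ and $u(t),y_0(t),\dots,y_n(t)\ge0$, which are constructed in Section 4. Let $\eta=R^{-1/4}$.

- A task arriving at time $t$ receives mark $k$ with probability $y_k(t)/\sqrt R$. An unmarked task is sent to an idle-on server.
- In the distributed system, where $F_k=G_{a_k}$, a task with mark $k$ is queued behind a *host*. This is a task that started on arrival, has no task waiting behind it, and has age in $[a_k,a_k+\eta]$. In the centralized system, the task is held for an $F_k$-distributed time and then sent to an idle-on server.
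- A task is discarded if the required server or host does not exist.
- Setups are requested with intensity $\sqrt R\,(u(t)+\varepsilon)$. A request is skipped if no server is off.
- An idle-on server is switched off whenever $C_N(t)\ge \nu(t)+1$, where $\nu(t)=R+\sqrt R\,(c(t)+4\varepsilon)$.

Servers send a token after each service and each setup. Near-optimal schemes perform $O(\sqrt N)$ setups per unit time, so they use $1+o(1)$ messages per task. No server ever holds more than two tasks.

## 3 Overview of results

**The limiting control problem.** Describe a task by its arrival time and service time $(s,x)$. Let $W$ be Gaussian white noise on $\mathbb R\times(0,\infty)$ with intensity $\mu=ds\,G(dx)$. Write $f_t(s,x)=f(s-t,x)$, and define the Gaussian load
$$
X(t)=W(\mathbf 1\{s\le t<s+x\}).
$$
Let $\mathcal H_t\subset L^2(\mu)$ consist of the functions that vanish for $s>t$ and depend only on $s$ on the set $\{s\le t<s+x\}$. Let $\mathcal F_t$ be the completed $\sigma$-field generated by $W(f)$, $f\in\mathcal H_t$. It represents knowledge of all arrivals and departures up to time $t$.

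A *plan* consists of measurable processes $C$ and $Q\ge0$ and a random measure $U$ on $\mathbb R$. They must be adapted to $(\mathcal F_t)$ and jointly stationary with $W$, with $\mathbb E|C(0)|$, $\mathbb EQ(0)$ and $|U|:=\mathbb EU(0,1]$ finite. For all $s<t$ they must satisfy, almost surely,
$$
C(t)-C(s)\le (U*H)(s,t], \tag{1}
$$
$$
X(t)-Q(t)+(Q*G)(t)\le C(t). \tag{2}
$$
The plan is *distributed* if in addition
$$
Q=\sum_k\bar G_{a_k}*Y_k \tag{3}
$$
for finitely many ages $a_k$ and adapted, jointly stationary random measures $Y_k$. The cost of a plan is
$$
P_{\rm idle}\,\mathbb EC(0)+P_{\rm full}L\,|U|+b\,\mathbb EQ(0).
$$
Let $v^{\rm c}(b)$ be the infimum over all plans, and $v^{\rm d}(b)$ the infimum over distributed plans.

**Theorem 3.1 (Exact diffusion-level optimum).** *For every $b>0$,*
$$
\lim_{N\to\infty}\frac{J_N^{\rm c}}{\sqrt{\lambda N}}=v^{\rm c}(b),\qquad 
\lim_{N\to\infty}\frac{J_N^{\rm d}}{\sqrt{\lambda N}}=v^{\rm d}(b),
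$$
*and $0<v^{\rm c}(b)\le v^{\rm d}(b)<\infty$. Both limits are attained by sequences of tracking schemes. The lower bounds hold for all policies with loss rate $o(\sqrt N)$.*

On the scale $\sqrt R$, the process $C$ is the number of on servers in excess of $R$, the measure $U$ counts setups, and $Q$ counts waiting tasks. Constraint (1) says that capacity grows only through completed setups. The left side of (2) is the centered number of busy servers, and has mean zero. The slack $I$ in (2) therefore counts idle-on servers, and $\mathbb EI(0)=\mathbb EC(0)$. In (3), $Y_k$ counts the tasks queued behind a task of age $a_k$.

For $G=\mathrm{Exp}(1)$ and exponential setups, as in [1], the distributed problem becomes a four-dimensional singular control problem. With $Z=X-Q+Q*G$, $\Delta=\bar H*U$ and a Brownian motion $B$, its dynamics are
$$
dZ=(Q-Z)\,dt+\sqrt2\,dB-dY,\quad dQ=dY-Q\,dt,\quad d\Delta=dU-\tfrac{\Delta}{L}\,dt,\quad dC\le\tfrac{\Delta}{L}\,dt,
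$$
subject to $Z\le C$.

**Comparison to a centralized queue.** The two limit problems differ only in constraint (3).

**Theorem 3.2 (Value of a centralized queue).** *Let $b>0$.*

*(a) If $m_*=0$, then $v^{\rm d}(b)=v^{\rm c}(b)$.*

*(b) If $m_*>0$, then $v^{\rm d}(b)>v^{\rm c}(b)$, provided that either $\ell>0$, or $G$ has a density dominated by a bounded, nonincreasing, integrable function.*

Only about $\sqrt N$ tasks wait, while about $N$ are in service, so the dispatcher can choose the age of a host freely. If $m_*=0$, this gives it arbitrarily short delays. Applied to many successive tasks, these reproduce any queue length path. If $m_*>0$, tasks are sometimes stuck behind hosts while other servers idle. In particular, for phase-type service times no distributed scheme matches the centralized optimum, including TABS with any standby parameter.

**Stringent delay requirements.** Define
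$$
\sigma(t)^2=1-\int_{\{a\ge0:\ \bar G(a)>0\}}\frac{\bar G(a+t)^2}{\bar G(a)}\,da .
$$
This is the variance of the error in forecasting $X$ a time $t$ ahead. For exponential service times it equals $1-e^{-2t}$. Let $\xi$ be a standard normal variable with density $\varphi$.

**Theorem 3.3 (Explicit trade-off).** *For $b>P_{\rm idle}$, define $z_b$ by $\mathbb P(\xi>z_b)=P_{\rm idle}/b$. Then $v^{\rm c}(b)\ge b\,\sigma(\ell)\,\varphi(z_b)$. Moreover,*
$$
\lim_{b\to\infty}\frac{v^{\rm c}(b)}{\sqrt{2\log b}}=\lim_{b\to\infty}\frac{v^{\rm d}(b)}{\sqrt{2\log b}}=P_{\rm idle}\,\sigma(\ell).
$$

To leading order, the setup law enters only through its smallest possible value. If $\ell>0$, then $\sigma(\ell)>0$. In that case a mean waiting time $o(N^{-1/2})$ is incompatible with a wastage of $O(N^{-1/2})$ per server.

## 4 Proofs

We first prove two lemmas on the limit problem, then the lower and upper bounds of Theorem 3.1, and finally Theorems 3.2 and 3.3. The letter $K$ denotes constants that do not depend on $N$.

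**Preliminaries.** Let $\Pi$ be a Poisson process with intensity $R\mu$. For $f\in L^1\cap L^2(\mu)$ put $W_N(f)=(\Pi(f)-R\mu(f))/\sqrt R$, and define $X_N$ from $W_N$ as $X$ is defined from $W$. Then $W_N$ has the same covariances as $W$ and converges to it in finite-dimensional distributions.

The arrivals and the departures of $\Pi$ each form a Poisson process of rate $R$. Hence $X_N(t)-X_N(0)$ is a difference of two scaled compensated Poisson processes, and $X(t)-X(0)$ is a difference of two Brownian motions. Consequently $X_N\Rightarrow X$ uniformly on compact sets, with suprema bounded in $L^2$. Also
$$
\omega(\delta):=\mathbb E\sup\{|X(t)-X(s)|:\ s,t\in[-2,1],\ |t-s|\le2\delta\}\to0\quad\text{as }\delta\to0 .
$$
Throughout, $\rho$ is a smooth probability density supported in $[0,\delta]$, with $\delta\le1$.

A *pre-plan* satisfies all requirements of a plan except (2). Its *deficit* is $V=X-Q+Q*G-C$, and we write $[V]=\mathbb E\sup_{0\le t\le1}V(t)^+$.

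**Repair and approximation of plans.** Fix an available delay law $F_0$ for each architecture.

**Lemma 4.1 (Repair).** *A pre-plan with right-continuous deficit $V$ can be turned into a plan at an additional cost of at most $K_0(1+b)[V]$. A distributed pre-plan becomes a distributed plan. The constant $K_0$ depends only on $G,H,F_0,P_{\rm idle},P_{\rm full}$.*

*Proof.* We first construct a deterministic response to a unit shortage, which delays tasks until new servers arrive. Let $D\sim F_0$ and $\kappa=\kappa_{F_0}$. Then $|\kappa|\le1$, and there is $\theta>0$ such that $\kappa\ge1/2$ on $[0,\theta]$. Choose an integer $p$ such that $T_0=p\theta$ satisfies $H(T_0)\ge1/2$. Put
$$
y^\circ=\sum_{j<p}2\cdot3^j\,\delta_{j\theta},\qquad \psi(t)=3^p\,\mathbb P(D+S>t-T_0)+e^{-t},
$$
$$
c^\circ=\psi\cdot\min(1,2H),\qquad u^\circ=2\psi(0)\,\delta_0 .
$$
On $[j\theta,(j+1)\theta)$ with $j<p$, we have $\kappa*y^\circ\ge3^j-(3^j-1)=1$. For $t\ge T_0$, we have $(\kappa*y^\circ)(t)\ge-3^p\,\mathbb P(D+S>t-T_0)$. Since $\psi$ is nonincreasing and integrable on $[0,\infty)$, the function $c^\circ$ is integrable, and
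$$
c^\circ(t)+(\kappa*y^\circ)(t)\ge e^{-t}\quad(t\ge0),\qquad c^\circ(t)-c^\circ(s)\le(u^\circ*H)(s,t]\quad(s<t). \tag{4}
$$

Now let $M(t)=\sup_{s\le t}e^{-(t-s)}V(s)^+$. By stationarity, $\mathbb EM(0)\le\sum_{j\ge0}e^{-j}[V]\le2[V]$. The process $e^tM(t)$ is nondecreasing and right-continuous, and vanishes at $-\infty$. Thus $\Lambda(dt)=e^{-t}\,d(e^tM(t))$ is an adapted stationary random measure, with
$$
M(t)=\int_{(-\infty,t]}e^{-(t-s)}\Lambda(ds),\qquad |\Lambda|=\mathbb EM(0).
$$
Add $c^\circ*\Lambda$ to $C$, add $u^\circ*\Lambda$ to $U$, and add $\bar F_0*y^\circ*\Lambda$ to $Q$. By (4), constraint (1) is preserved and the deficit drops by at least $M\ge V$. The added cost is a constant multiple of $|\Lambda|$, and the constant is affine in $b$. ∎

Repairing the zero pre-plan gives $v^{\rm d}<\infty$. For any plan we have $X=C-I+Q-Q*G$, so
$$
0<\mathbb E\big(X(1)-X(0)\big)^+\le|U|+\mathbb EI(0)+2\,\mathbb EQ(0).
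$$
This gives $v^{\rm c}>0$.

The next lemma replaces a plan by a rule that also accepts Poisson input. Call $f$ a *test function* if it is bounded and vanishes for $s$ outside a bounded interval.

**Lemma 4.2 (Approximation).** *Fix an architecture, with value $v$, and let $\varepsilon>0$. There are available laws $F_1,\dots,F_n$, finitely many test functions $f^j\in\mathcal H_0$, and a causal shift-invariant rule mapping an input path to continuous signals $c$ and $u,y_1,\dots,y_n\ge0$, with the following properties. Write $q=\sum_k\bar F_k*y_k$.*

*(i) Uniformly over inputs, the signals are bounded and $c$ is Lipschitz. Moreover $c'\le u*H$ almost everywhere.*

*(ii) For the input $t\mapsto(W(f^j_t))_j$, the pre-plan $(c,u,q)$ has cost less than $v+\varepsilon$, and its deficit satisfies $[V]<\varepsilon$.*

*(iii) For large $N$, the same bounds hold for the input $t\mapsto(W_N(f^j_t))_j$ and the deficit $V_N=X_N-q+q*G-c$.*

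*If $m_*=0$, this also holds with $v=v^{\rm c}$ and laws available in the distributed system.*

*Proof.* Take a plan of cost less than $v+\varepsilon/2$, and choose $\delta$ with $\omega(\delta)<\varepsilon/2$. Convolving the plan with $\rho$ gives smooth adapted processes $c_1,u_1,q_1$ of the same cost, with
$$
c_1'\le u_1*H,\qquad X*\rho-q_1+q_1*G\le c_1 .
$$

First, $q_1(0)$ can be approximated in $L^1$ by sums $\sum_k(\bar F_k*y_k)(0)$ with available laws and adapted stationary $y_k\ge0$. There are three cases.

- For a distributed plan, take $y_k=Y_k*\rho$ and move each age slightly to the right, to a point where $G$ is differentiable. The map $a\mapsto\bar G_a$ is right-continuous in $L^1$.
- For a centralized plan, take a law $F$ with mean $m_F$ and put $y=q_1/m_F$. Then $\bar F*y=q_1*(\bar F/m_F)$. This is close to $q_1$ in $L^1$ when the probability density $\bar F/m_F$ is concentrated near zero, as it is for an exponential law with small mean.
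- If $m_*=0$, residual laws also have this property. Fix $d<1/2$ and choose $a$ with $m(a)<d^2$. Then $a>d$, since $m(\cdot)\ge1-d$ on $[0,d]$. For $F=G_{a-d}$, the mass of $\bar F/m_F$ beyond $d$ is $\int_a^\infty\bar G\big/\int_{a-d}^\infty\bar G\le m(a)/d<d$. Now move the age as in the first case.

Next, bounded Lipschitz functions of finitely many variables $W(f)$, with test functions $f\in\mathcal H_0$, are dense in $L^1(\mathcal F_0)$. Approximate $c_1(0)$, $u_1(0)$ and the $y_k(0)$ by such functions, preserving nonnegativity, and shift them in time. For any $\gamma>0$ this gives processes $c_2,u_2,q_2$ within $\gamma$ of $c_1,u_1,q_1$ in $L^1$ at each time.

Convolve all signals with $\rho$ once more, obtaining $c_3,u_3,q_3$. The resulting deficit satisfies
$$
V_3\le|X-X*\rho*\rho|+\big(|c_2-c_1|+|q_2-q_1|+|q_2-q_1|*G\big)*\rho .
$$
Hence $[V_3]\le\omega(\delta)+O(\gamma)$. Similarly,
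$$
e:=(c_3'-u_3*H)^+\le|c_2-c_1|*|\rho'|+|u_2-u_1|*\rho*H
$$
has mean $O(\gamma)$.

To restore (1), let $\phi(t)=(1-2H(t))^+\mathbf 1\{t\ge0\}$, which has compact support. Set $c=c_3-\phi*e$ and $u=u_3+2e$. Since $(\phi*e)'\ge e-2e*H$, we have $c'\le u*H$ for every input. The cost and $[V]$ increase by $O(\gamma)$. Taking $\gamma$ small proves (i) and (ii).

The rule is built from Lipschitz maps and convolutions with finite signed measures, and its first step is bounded. The inputs are $L^2$-continuous in time, uniformly in $N$. Approximating the convolutions by finite sums shows that the signals converge in finite-dimensional distributions, jointly with $X_N$. They are bounded, so the costs converge. Finally, $V_N-X_N$ is uniformly bounded and uniformly Lipschitz. The preliminaries then give $[V_N]\to[V]$, which proves (iii). ∎

The last assertion of Lemma 4.2, followed by Lemma 4.1, gives $v^{\rm d}\le v^{\rm c}$ when $m_*=0$. This proves Theorem 3.2(a).

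**The lower bound.** For a process or signed random measure $f$ on $[0,\infty)$, put
$$
\langle f\rangle=\limsup_{T\to\infty}T^{-1}\,\mathbb E\int_0^T|f| .
$$
Convolution with a signed measure on $[0,\infty)$ multiplies $\langle f\rangle$ by at most its total variation. The next lemma, proved in Appendix A, shows that every distributed policy nearly satisfies (3).

**Lemma 4.3.** *Let $m_*>0$ and $0<\varepsilon<1$. There are finitely many ages $a_k$, depending only on $G$ and $\varepsilon$, with the following property. For distributed policies with $\langle Q_N\rangle=O(\sqrt R)$, there are point processes $Y_{N,k}$, adapted to the history of the system, such that for each $N$, as $T\to\infty$,*
$$
\sum_km(a_k)\,\mathbb EY_{N,k}[0,T]\le(1+\varepsilon)\,\mathbb E\int_0^TQ_N\,dt+o(T).
$$
*Moreover, $Q_N^\sharp=\sum_k\bar G_{a_k}*Y_{N,k}$ satisfies*
$$
\big\langle(Q_N-Q_N^\sharp)*(\delta_0-G)\big\rangle\le(2+1/m_*)\,\varepsilon\,\langle Q_N\rangle+O(R^{3/8}).
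$$

*Proof of the lower bounds in Theorem 3.1.* Consider policies with loss rate $o(\sqrt R)$ and, along a subsequence, $J_N/\sqrt R\to j<\infty$. By Theorem 3.2(a), it suffices to treat centralized policies, and distributed policies when $m_*>0$. Take the tasks to be the points of $\Pi$ with $s\ge0$.

*Step 1: linear relations.* Let $U_N$ and $A_N$ be the point processes of setup initiations and completions. For every $x$,
$$
\mathbb E\int_0^{T+x}\Delta_N\,dt\ge\mathbb EU_N[0,T]\int\min(s,x)\,H(ds).
$$
Letting $T$ and then $x$ tend to infinity gives $\langle P_{\rm idle}I_N+P_{\rm full}LU_N+bQ_N\rangle\le J_N$.

The variable $((A_N-U_N*H)*\rho)(t)$ is a sum of martingale differences, one for each setup in order of initiation. Its second moment is at most $\|\rho\|_\infty\mathbb E(U_N*H*\rho)(t)$. Thus
$$
dC_N\le A_N,\qquad\big\langle(A_N-U_N*H)*\rho\big\rangle=O(R^{1/4}). \tag{5}
$$

Let task $i$ arrive at time $s_i$, have service time $S_i$, and be started or discarded at time $t_i\le\infty$. Put $q_i(t)=\mathbf 1\{s_i\le t<t_i\}$, so that $Q_N=\sum_iq_i$. Then
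$$
\mathbf 1\{t_i\le t<t_i+S_i\}=\mathbf 1\{s_i\le t<s_i+S_i\}-q_i(t)+q_i(t-S_i).
$$
Fix $t$, and condition on the arrival times, the setup times and the randomization. Order the tasks that have arrived by time $t$ according to $t_i\wedge t$, breaking ties by index. The service times of earlier tasks in this order determine the next task and its value of $t_i\wedge t$, while its own service time still has law $G$.

Hence the variables $q_i(t-S_i)-(q_i*G)(t)$ are martingale differences, and their sum has second moment at most $\mathbb E(Q_N*G)(t)$. Now sum the identity over $i$. In time average, discarded tasks contribute at most the loss rate to the left side, and the points of $\Pi$ with $s<0$ contribute nothing to the load. We obtain
$$
\big\langle Z_N-R-\sqrt R\,X_N+Q_N-Q_N*G\big\rangle=o(\sqrt R). \tag{6}
$$

In the distributed case, replace $Q_N$ by $Q_N^\sharp$. Let hats denote division by $\sqrt R$, after subtracting $R$ from $C_N$. In both cases, for $t\ge0$ and large $N$,
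$$
\hat C_N=X_N-\hat Q_N+\hat Q_N*G+\hat I_N+r_N,\qquad\langle r_N\rangle\le K\varepsilon, \tag{7}
$$
$$
\langle P_{\rm idle}\hat I_N+P_{\rm full}L\hat U_N+b\hat Q_N\rangle\le(1+\varepsilon)j+o(1). \tag{8}
$$
Here $K$ does not depend on $\varepsilon$ or $\delta$. The averages $\langle\hat Y_{N,k}\rangle$ are bounded as well.

*Step 2: a stationary limit.* Choose $T_N\ge N$ so large that, for all horizons $T\ge T_N$, the averages above exceed their upper limits by at most $1/N$. Let $\tau_N$ be independent and uniform on $[0,T_N]$. Convolve $\hat C_N,\hat U_N,\hat Q_N,\hat Y_{N,k},\hat I_N,r_N$ with $\rho$, and shift time by $\tau_N$.

The resulting processes and all their derivatives have suprema with bounded expectation on compact sets. Along a subsequence they therefore converge in law in $C^1(\mathbb R)$, to limits $c,u,q,y_k,i,r$. We may take this jointly with the convergence of $W_N(f_{\tau_N})$ to a white noise $W(f)$. A countable dense set of $f$ suffices, because $\mathbb EW_N(f)^2=\|f\|_2^2$. The limit is jointly stationary, since the laws of $\tau_N$ and $\tau_N+t$ differ by at most $|t|/T_N$ in total variation.

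Convolutions with finite measures pass to the limit, because distant lags contribute uniformly little in expectation. Thus (5) and (7) give
$$
c'\le u*H,\qquad c=X*\rho-q+q*G+i+r,
$$
and $q=\sum_k\bar G_{a_k}*y_k$ in the distributed case. By Fatou's lemma, $\mathbb E|r(0)|\le K\varepsilon$ and $\mathbb E\sup_{[0,1]}|r|\le2\|\rho\|_\infty K\varepsilon$. Since $\mathbb Ec(0)=\mathbb Ei(0)+\mathbb Er(0)$, Fatou's lemma and (8) show that $(c,u,q)$ has cost at most $(1+\varepsilon)j+P_{\rm idle}K\varepsilon$.

*Step 3: the limit does not anticipate.* Let $\mathcal G_t$ be generated by the randomization, the setup times, the arrival times up to $t$, and the service times of those points of $\Pi$ with $s+x\le t$. No task starts before it arrives, so the history of the real system up to time $t$ is $\mathcal G_t$-measurable.

Let $f\perp\mathcal H_0$ be a test function; such functions are dense in $\mathcal H_0^\perp$. Then $f$ vanishes on $\{s+x\le0\}$, and $\int_{x>-s}f(s,x)\,G(dx)=0$ for almost every $s\le0$. Given $\mathcal G_0$, the variable $\sqrt R\,W_N(f)$ is a sum of independent bounded centered terms, one for each point present at time $0$, plus an independent compensated Poisson integral over $s>0$.

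By the law of large numbers, the conditional variance of $W_N(f)$ tends to $\|f\|_2^2$ in probability. Hence
$$
\mathbb E\big[e^{\mathrm iW_N(f)}\mid\mathcal G_0\big]\to e^{-\|f\|_2^2/2}\quad\text{in }L^1,
$$
and the same holds at time $\tau_N$. In the limit, $(W(f))_{f\perp\mathcal H_0}$ is therefore independent of the $\sigma$-field generated by $\mathcal F_0$ and $c(0),u(0),q(0),y_k(0)$.

*Step 4: projection and repair.* Replace $c,u,q,y_k$ by their conditional expectations given $W$. These are adapted by Step 3. They have continuous versions, because the derivatives are integrable. The linear relations and the cost are unchanged. Since $i\ge0$, we obtain a pre-plan of the right architecture with
$$
[V]\le\omega(\delta)+2\|\rho\|_\infty K\varepsilon .
$$
Apply Lemma 4.1, let $\varepsilon\to0$, and then let $\delta\to0$. This gives $v\le j$. ∎

**The upper bound.** Let $\Pi$ now describe the virtual system, and put $h=R^{1/10}$. Call a quantity *negligible* if it is $O(N^{-p})$ for every $p$. The next proposition is proved in Appendix B.

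**Proposition 4.4.** *Fix $\varepsilon$ and available laws $F_k$. Suppose the signals of a tracking scheme are stationary and predictable, are bounded by $Kh$, and have bounded means. Let $q=\sum_k\bar F_k*y_k$. Suppose that $c$ is continuous, that $c(t)-c(s)\le\int_s^tu*H$ for $s<t$, and that*
$$
\mathbb P\big(X_N(0)-q(0)+(q*G)(0)>c(0)+\varepsilon\big)\quad\text{is negligible.} \tag{9}
$$
*Then the loss rate is negligible, and*
$$
J_N/\sqrt R\le P_{\rm idle}\big(\mathbb Ec(0)+4\varepsilon\big)+P_{\rm full}L\big(\mathbb Eu(0)+\varepsilon\big)+b\,\mathbb Eq(0)+o(1).
$$

*Proof of the upper bounds in Theorem 3.1.* Apply the rule of Lemma 4.2 to the virtual system. The dispatcher can compute its input, because $f^j\in\mathcal H_0$. Truncate the deficit by setting
$$
\tilde V(t)=\inf_{s\le t}\big\{\min(V_N(s)^+,h)+h(t-s)\big\}.
$$
This process is right-continuous, satisfies $0\le\tilde V\le\min(V_N^+,h)$, and increases at rate at most $h$.

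Apply the pathwise construction of Lemma 4.1 to $\tilde V$, with $y_0=y^\circ*\Lambda$. For $s<t$ we have $e^tM(t)-e^sM(s)\le2he^t(t-s)$, so $\Lambda$ has a predictable density bounded by $2h$. The repaired signals are thus bounded by $Kh$. Their cost is at most $v+\varepsilon+K_0(1+b)\varepsilon$, and their deficit is at most $V_N-\tilde V$.

It remains to check (9). If $V_N(0)-\tilde V(0)>\varepsilon$, then either $V_N(0)>h$, or $V_N(0)-V_N(-s)>\varepsilon+hs$ for some $s\ge0$. Recall that $V_N-X_N$ is uniformly bounded and Lipschitz. The first event has negligible probability by the Poisson tail bound.

On the second event, for large $N$, one of the two scaled compensated Poisson processes in $X_N(0)-X_N(-s)$ exceeds $\varepsilon/2+hs/4$ in absolute value for some $s$. The exponential martingale with parameter $\pm h/4$ bounds this probability by $4e^{-h\varepsilon/8}$.

Proposition 4.4 now applies. Letting $\varepsilon\to0$ sufficiently slowly with $N$ completes the proof of Theorem 3.1. ∎

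**The gap between the architectures.**

*Proof of Theorem 3.2(b).* Consider distributed plans of cost at most $v^{\rm d}+1$. All constants below are uniform over these plans. Let $p(\varepsilon)$ be the supremum of $\mathbb P(I(0)\le\varepsilon)$ over them. We first show that $p(\varepsilon)\to0$ as $\varepsilon\to0$.

Put $A=I+X=C+\sum_k\kappa_{G_{a_k}}*Y_k$. Each kernel has upward variation at most $2$, and $\sum_k|Y_k|\le\mathbb EQ(0)/m_*$. Hence $\mathbb E(A(t)-A(0))^+\le Kt$.

Write $X(t)-X(0)=\xi_1-\xi_2$, where
$$
\xi_1=W(\mathbf 1\{0<s\le t<s+x\}),\qquad \xi_2=W(\mathbf 1\{s\le0<s+x\le t\}).
$$
Both have variance $\int_0^t\bar G$, which lies in $[t/4,t]$ for small $t$. Moreover $\xi_1$ is independent of $(I(0),\xi_2)$. If $I(0)\le\sqrt t$, $\xi_2\le z\sqrt t$ and $\xi_1\ge(z+2)\sqrt t$, then $A(t)-A(0)\ge\sqrt t$, because $I(t)\ge0$. The inequalities of Chebyshev and Markov give
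$$
p(\sqrt t)\le z^{-2}+K\sqrt t\,/\,\mathbb P(\xi\ge2z+4).
$$
Letting $t\to0$ and then $z\to\infty$ proves the claim. It now suffices to improve each of these plans by a fixed amount among centralized plans.

*Case I: $\ell>0$.* The variable $C^*=C(-\ell)+(U*H)(-\ell,0]$ is $\mathcal F_{-\ell}$-measurable, and $C(0)\le C^*$ by (1).

The projection of $\mathbf 1\{s\le0<s+x\}$ onto $\mathcal H_{-\ell}$ equals $\bar G(-s)/\bar G(-\ell-s)$ on $\{s\le-\ell<s+x\}$, and zero elsewhere. Its squared norm is $1-\sigma(\ell)^2$. Thus $X(0)=\hat X+\sigma(\ell)\xi$, where $\hat X$ is centered and $\mathcal F_{-\ell}$-measurable and $\xi$ is independent of $\mathcal F_{-\ell}$. By (2),
$$
Q(0)\ge\big(\sigma(\ell)\xi-(C^*-\hat X)\big)^+. \tag{10}
$$
Here $\sigma(\ell)^2\ge\int_0^\ell\bar G>0$. Also $\mathbb E|C^*-\hat X|\le K$, since $\mathbb E|C(0)|\le\mathbb EI(0)+\mathbb E|X(0)|+2\mathbb EQ(0)$. Hence $\mathbb P(Q(0)\ge1)\ge p_0$ for a constant $p_0>0$.

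Replace $Q$ by $Q'=(Q-I)^+$. Constraint (2) still holds, because $Q'\ge Q-I$ and $Q'*G\le Q*G$. For $\varepsilon\le1$, the saving is
$$
b\,\mathbb E\min(Q(0),I(0))\ge b\varepsilon\,(p_0-p(\varepsilon)),
$$
which is positive for small $\varepsilon$.

*Case II: $G$ has a density dominated by $g$, as in the theorem.* Choose $T_0$ with $H(T_0)\ge1/2$. Let $r$ be the renewal measure $\sum_{j\ge0}G^{*j}$ restricted to $[0,T_0]$, with total mass $r_0<\infty$. Then $r-r*G=\delta_0-r'$, where $r'$ is supported on $(T_0,\infty)$ and has density at most
$$
c^\bullet(t)=r_0\,g\big((t-T_0)^+\big)\min(1,2H(t)).
$$
Let $V=(\varepsilon-I)^+$, and replace $(C,U,Q)$ by
$$
\big(C-\varepsilon+c^\bullet*V,\ \ U+2r_0g(0)V,\ \ Q+r*V\big).
$$
Constraint (1) holds as in (4). The new slack in (2) is at least $I-\varepsilon+V\ge0$. Since $\mathbb EV(0)\le\varepsilon p(\varepsilon)$, the saving is at least $\varepsilon(P_{\rm idle}-Kp(\varepsilon))$, which is positive for small $\varepsilon$. ∎

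**The explicit trade-off.**

*Proof of Theorem 3.3.* The lower bound is trivial if $\ell=0$. Otherwise (10) holds for every plan. Since $\mathbb EC^*=\mathbb EC(0)+\ell|U|$ and $P_{\rm idle}\ell\le P_{\rm full}L$, the energy part of the cost is at least $P_{\rm idle}\mathbb E(C^*-\hat X)$. Conditioning on $\mathcal F_{-\ell}$ gives
$$
v^{\rm c}(b)\ge\sigma(\ell)\min_z\big\{P_{\rm idle}z+b\,\mathbb E(\xi-z)^+\big\}=b\,\sigma(\ell)\varphi(z_b).
$$
By the normal tail asymptotics, the right side is $(1+o(1))P_{\rm idle}\sigma(\ell)\sqrt{2\log b}$.

For the upper bound let $\ell'=\ell+\delta$, so that $H(\ell')>0$. Put $\hat X(t)=\mathbb E[X(t)\mid\mathcal F_{t-\ell'}]$ and $c=\hat X*\rho$. The process $w(t)=c'(t+\ell')^+$ is adapted. Let $k(t)=\mathbf 1\{t<\ell'\}H(t)/H(\ell')$, and consider
$$
C=z+c+k*w,\qquad U=w/H(\ell'),\qquad Q=0 .
$$
Constraint (1) holds because $dk\le H/H(\ell')-\delta_{\ell'}$. This distributed pre-plan has cost $P_{\rm idle}z+K_\delta$, where $K_\delta$ does not depend on $z$ or $b$. Its deficit is at most $X-c-z$.

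The process $X-c$ is continuous, centered and Gaussian, with standard deviation at most $\sigma_\delta=\sigma(\ell')+\sqrt{2\delta}$. Let $\zeta=\sup_{[0,1]}(X-c)$. The Borell–TIS inequality [17] states that $\mathbb P(\zeta>\mathbb E\zeta+x)\le e^{-x^2/(2\sigma_\delta^2)}$. With $z=\mathbb E\zeta+\sigma_\delta\sqrt{2\log b}$, it gives $[V]\le2\sigma_\delta/b$. By Lemma 4.1,
$$
v^{\rm d}(b)\le P_{\rm idle}\,\sigma_\delta\sqrt{2\log b}+O(1).
$$
Finally, $\sigma_\delta\to\sigma(\ell)$ as $\delta\to0$, by monotone convergence. ∎

## 5 Conclusions

The best achievable combination of waiting time and energy wastage is, at the diffusion level, the value of a convex control problem. A token-based scheme with room for two tasks per server attains the distributed optimum. Whether a centralized queue improves on it is decided by the mean residual service time.

Several questions remain. Unlike TABS, the tracking scheme uses $\lambda$, $G$ and $H$, and it would be valuable to find a simple parameter-free scheme with the same constant. We have not obtained a rate of convergence, or a closed form for $v^{\rm c}(b)$ and $v^{\rm d}(b)$ at finite $b$. We do not know whether the side condition in Theorem 3.2(b) can be dropped. Time-varying arrival rates and interruptible setups are not covered.

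## A Waiting under distributed policies

*Proof of Lemma 4.3.* Let $\beta=\lceil R^{1/4}\rceil$. A *ticket* is a pair consisting of a task in service, called its host, and one of the first $\beta$ tasks waiting behind it. The ticket is issued when the pair is formed and expires when the host departs. Each host has at most $\beta$ tickets. Let $Q'$ be the number of live tickets, and let $Q''=Q_N-Q'$.

Suppose ticket $j$ is issued at time $s_j$, when its host has age $\alpha_j$. Given the history up to $s_j$ and the service times of all other tasks, its lifetime has law $G_{\alpha_j}$.

**Number of tickets.** The tickets issued by time $T$ have total lifetime at most $\int_0^TQ'$ plus $\beta$ times the total size of the tasks in service at time $T$. For every $x$, this total size has mean at most $Nx+RT\,\mathbb E[S;S>x]$. Therefore
$$
\mathbb E\sum_{s_j\le T}m(\alpha_j)\le\mathbb E\int_0^TQ_N\,dt+o(T). \tag{11}
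$$
In particular, tickets are issued at long-run rate at most $\langle Q_N\rangle/m_*$.

**Long queues.** The process $Q''$ decreases, by one, only when a host with $\beta$ tickets departs. Its upward variation on $[0,T]$ is at most its downward variation on $[0,2T]$ plus $T^{-1}\int_T^{2T}Q_N$. Hence $\langle dQ''\rangle\le3\langle Q_N\rangle/(m_*\beta)$. Since $Q''-Q''*G=\bar G*dQ''$, we get $\langle Q''-Q''*G\rangle=O(R^{1/4})$.

**Fluctuations.** Let $\bar Q(t)=\sum_j\bar G_{\alpha_j}(t-s_j)$. Then $Q'(t)-\bar Q(t)$ is a sum of centered indicators, one for each ticket issued by time $t$. Terms with different hosts are orthogonal, as is seen by conditioning at the later issue time. At most $\beta$ terms share a host. Thus
$$
\mathbb E\big(Q'(t)-\bar Q(t)\big)^2\le\beta\,\mathbb EQ'(t),
$$
and so $\langle Q'-\bar Q\rangle=O(R^{3/8})$.

**Finitely many ages.** We have $(\bar Q-\bar Q*G)(t)=\sum_j\kappa_{G_{\alpha_j}}(t-s_j)$, and each kernel has $L^1$ norm at most $2$. Delete the tickets with $m(\alpha_j)>1/\varepsilon$. By (11), this changes the sum by at most $2\varepsilon\langle Q_N\rangle$ in time average.

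The laws $G_a$ with $m(a)\le1/\varepsilon$ form a tight family. The map $F\mapsto\kappa_F=\bar G-\bar G*F$ is continuous from weak convergence to $L^1$. These ages can therefore be split into finitely many classes, within each of which the kernels differ by at most $\varepsilon$ in $L^1$.

In class $k$, choose $a_k$ with $m(a_k)$ at most $1+\varepsilon$ times the infimum of $m$ over the class. Let $Y_{N,k}$ count the tickets of that class. Replacing each $\alpha_j$ by its representative changes the sum by at most $\varepsilon\langle Q_N\rangle/m_*$ in time average. Together with (11), these estimates prove the lemma. ∎

## B Performance of the tracking scheme

*Proof of Proposition 4.4.* A statement about time $t$ holds *with overwhelming probability* (w.o.p.) if its failure probability is negligible, uniformly in $t\ge t_N$ for some finite $t_N$. Earlier times do not affect long-run averages.

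We use the following inequality [18]. If a counting process has total count $A$ and a continuous compensator with total value $\Gamma\le\gamma$, where $\gamma$ is constant, then
$$
\mathbb P(|A-\Gamma|\ge x)\le2\exp\big(-x^2/(2\gamma+2x)\big). \tag{12}
$$
The right side is negligible when $\gamma\le Kh\sqrt R$ and $x$ is a fixed positive multiple of $\sqrt R$.

**Busy servers.** Let $A_1$ count the marked tasks whose copies are in the virtual system at time $t$. Let $A_2$ count the marked tasks actually in service at time $t$. An unmarked task is either discarded or served at the same time as its copy. So, whatever losses have occurred,
$$
Z_N(t)\le R+\sqrt R\,X_N(t)-A_1+A_2 .
$$

Reveal the service time of each copy on arrival. Then $A_1$ has compensator $\sqrt R\sum_k\int_0^t\bar G(t-s)y_k(s)\,ds$. For $t$ large enough, the integral over $s<0$ that is missing here is as small as we wish. By (12), w.o.p.
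$$
A_1\ge\sqrt R\Big(\sum_k(\bar G*y_k)(t)-\varepsilon/2\Big).
$$

For $A_2$, use instead the observed history, enlarged at each marked arrival by that task's actual start and completion times. In the centralized system, a task with mark $k$ arriving at time $s$ is in service at time $t$ only if its holding time $D$ and service time $S$ satisfy $D\le t-s<D+S$. It suffices to reveal $D$ and $S$, and this event has probability $(\bar G*F_k)(t-s)$.

In the distributed system, the host has not been used before. Its residual service time therefore has conditional law $G_{a'}$, where $a'\in[a_k,a_k+\eta]$ is its age. With $D\sim G_{a_k}$, the marked task is in service at time $t$ with conditional probability at most
$$
\frac{\bar G(a_k)}{\bar G(a_k+\eta)}\,\mathbb P(D-\eta\le t-s<D+S).
$$
The prefactor is $1+O(\eta)$, since $G$ is differentiable at $a_k$. Replacing $D-\eta$ by $D$ changes the integral of this probability over $s$ by at most $\eta$.

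In both systems, $A_2$ is thus bounded by a count with compensator at most $\sqrt R\big(\sum_k(\bar G*F_k*y_k)(t)+Kh\eta\big)$, and $h\eta\to0$. Recall that $q-q*G=\sum_k(\bar G-\bar G*F_k)*y_k$. By (12) and (9), w.o.p.
$$
Z_N(t)\le R+\sqrt R\,(c(t)+2\varepsilon)=\nu(t)-2\varepsilon\sqrt R. \tag{13}
$$

**Servers that are on.** The switch-off rule gives $C_N\le\max(\nu+1,Z_N)$. Assign a setup time to every request, skipped or not. By (12), $\Delta_N(t)\le Kh\sqrt R$ w.o.p. Since $N-R=(1-\lambda)N$, it follows from (13) that some server is off at time $t$ w.o.p. Requests have intensity at most $Kh\sqrt R$, so w.o.p. none is skipped during $[t-2N,t]$.

For $s\in[t-N,t]$, let $B(s)$ count the requests made in $[t-2N,t]$ whose setups end in $(s,t]$. Reveal each setup time when it is requested. The compensator of $B(s)$ is at most $Kh\sqrt R\,(t-s)$. Because $h\bar H(N)\le hL/N\to0$, it is at least $\sqrt R\int_s^t(u*H+\varepsilon/2)$.

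Apply (12) with $x=\varepsilon\sqrt R\,(1+t-s)/4$ on a grid of mesh $1/N$, and use monotonicity between grid points. Then w.o.p., for all $s\in[t-N,t]$,
$$
B(s)\ge\sqrt R\Big(\int_s^tu*H+\frac{\varepsilon(t-s)}4-\frac\varepsilon2\Big).
$$
In particular $B(t-N)>N$, so some server is switched off during $[t-N,t]$. Let $s$ be the last time this happens. Then $C_N(s)\ge\nu(s)$, and hence w.o.p.
$$
C_N(t)\ge\nu(s)+B(s)\ge\nu(t)-\varepsilon\sqrt R/2. \tag{14}
$$

**Losses.** By (13) and (14), an idle-on server exists at time $t$ w.o.p. Unmarked tasks arrive with intensity at most $R$, so they are lost at a negligible rate. In the centralized system, held tasks are released with intensity at most $KQ_N(t)$. Since $Q_N(t)$ is dominated by a Poisson variable of mean $KR$, the Cauchy–Schwarz inequality shows that their loss rate is negligible too.

In the distributed system, the number of copies with age in $[a_k,a_k+\eta]$ is Poisson with mean at least $R\eta\,\bar G(a_k+\eta)$, which is of order $R^{3/4}$. The corresponding task is an eligible host unless it was marked, was discarded while unmarked, or already serves as a host. During $[t-a_k-\eta,t]$, w.o.p. no unmarked task is discarded and at most $Kh\sqrt R=KR^{3/5}$ tasks are marked. So a host exists w.o.p., and the total loss rate is negligible.

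**Costs.** By (13), $\mathbb EC_N(t)\le R+\sqrt R\,(\mathbb Ec(0)+4\varepsilon)+O(1)$ for large $t$. Since $\mathbb EQ_N(t)$ is bounded in $t$, services start at long-run rate $R-o(1)$. The time average of $\mathbb EZ_N$ is therefore at least $R-o(1)$. Subtracting gives the required bound for $I_N$.

The time average of $\mathbb E\Delta_N$ is at most $L\sqrt R\,(\mathbb Eu(0)+\varepsilon)$. Tasks with mark $k$ arrive at rate $\sqrt R\,\mathbb Ey_k(0)$. Their mean delay is at most the mean of $F_k$, multiplied in the distributed system by $\bar G(a_k)/\bar G(a_k+\eta)=1+o(1)$. So the time average of $\mathbb EQ_N$ is at most $(1+o(1))\sqrt R\,\mathbb Eq(0)$. Adding the three bounds proves the proposition. ∎
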